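\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quess}[thm]{Question}

\numberwithin{equation}{section}
\let\phi\varphi
\def\M{\mathbb{M}}
\newcommand{\K}{\mathsf{k}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}

\title{A growth gap for domains inside Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be any field. We show that a finitely generated domain contained in a Leavitt algebra $L_\K(m,n)$, or in any other quasi-free $\K$-algebra, has either at most linear or exponential growth. This excludes the first Weyl algebra in every characteristic, as well as the polynomial algebra $\K[x,y]$. It also leads to a complete embedding criterion: a finitely generated semiprime Goldie algebra of subexponential growth embeds into $L_\K(1,2)$ if and only if its Gelfand--Kirillov dimension is at most one. In the last section we show that $L_\K(1,2)^{\otimes p}$ embeds into $L_\K(1,2)^{\otimes q}$ only when $p\le q$. In particular, $L_\K(1,2)\otimes_\K L_\K(1,2)$ does not embed into $L_\K(1,2)$, which settles a question of Bilich, Hazrat and Nam.
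\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and integers $1\le m<n$. The Leavitt algebra $L_\K(m,n)$ of \cite{leavitt} is generated by the entries of an $m\times n$ matrix $X$ and an $n\times m$ matrix $Y$, subject only to
\begin{equation}\label{relations}
XY=I_m,\qquad YX=I_n .
\end{equation}
For $(m,n)=(1,2)$ we write $X=(x_1\ x_2)$. The algebra $L_\K(1,2)$ is the algebraic counterpart of the Cuntz algebra $\mathcal O_2$, which by Kirchberg's theorem contains every separable exact $C^*$-algebra.

It is natural to ask how much of this universality survives in algebra. Brownlowe and S\o rensen embedded the Leavitt path algebra of every countable graph into $L_\K(1,2)$ \cite[Theorem 4.1]{BS1}, and asked whether some $\K$-algebra of countable dimension admits no such embedding \cite[Question 4.7]{BS1}. Bilich, Hazrat and Nam found one when $\K$ has characteristic zero. Using $C^*$-completions and the Wintner--Wielandt theorem, they proved that the Weyl algebra $\mathbb A_\K=\K\langle x,y\rangle/\langle xy-yx-1\rangle$ embeds into no $L_\K(m,n)$ \cite[Theorem 3.7]{BHN}. They then asked which classes of algebras do embed into $L_\K(1,2)$. In particular, they recorded as open the cases of Kumjian--Pask algebras and of $L_\K(1,2)\otimes L_\K(1,2)$ \cite[Question 2.8]{BHN}. About the latter algebra it was known that it is not Morita equivalent to $L_\K(1,2)$ \cite{AC}, and that with integer coefficients there is no unital $*$-embedding \cite{BS2}.

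In this article we show that the Weyl algebra is excluded by its growth alone, whatever the field. Our main result (Theorem \ref{main}) states that \emph{a finitely generated amenable Ore domain which embeds into a quasi-free algebra has at most linear growth}. Every $L_\K(m,n)$ is quasi-free, so a finitely generated domain inside $L_\K(m,n)$ grows at most linearly or exponentially (Corollary \ref{gap}). This contains \cite[Theorem 3.7]{BHN}, removes its hypothesis on the characteristic, and applies equally to $\K[x,y]$, to quantum planes and to enveloping algebras (Corollary \ref{examples}).

The obstruction is the only one for a large class of algebras. A finitely generated algebra which is commutative, or semiprime Goldie of subexponential growth, embeds into $L_\K(1,2)$ exactly when its Gelfand--Kirillov dimension is at most one (Theorem \ref{criterion}). Finally, we answer the question on tensor products in the negative, and show that no tensor power of $L_\K(1,2)$ embeds into a lower one (Theorem \ref{tensor}).

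The proof of the main result is modelled on the classical fact that a finitely generated amenable group $G$ with $H^1(G,\K G)\neq0$, that is, with more than one end, is virtually cyclic. The role of $H^1(G,\K G)$ is played by $H^1(D,D\otimes D)$, where $D$ is a quotient division algebra. The idea of studying $D$ through the homological dimension of its tensor products is due to Resco \cite{Resco1,Resco2}; see Yekutieli and Zhang \cite{YZ} for its later development and for computations of $H^*(D,D\otimes D)$. Amenability and isoperimetry of algebras were studied in \cite{Elek,DAdderio,Zhang,Bell}, and a different notion of ends for algebras appears in \cite{ES}.

\section{Double derivations from quasi-free algebras}

In this section we show that an embedding of a finitely generated, infinite-dimensional Ore domain into a quasi-free algebra produces a non-inner derivation $D\to D\otimes D$ on its quotient division algebra (Theorem \ref{outer}). This is the only point in the proof of the main result where the embedding is used.

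Throughout, $\K$ is an arbitrary field, algebras are unital $\K$-algebras, and $\otimes$ means $\otimes_\K$. An \emph{embedding} is an injective algebra homomorphism. It need not preserve the identity unless it is called unital.

\begin{defn}
The \emph{Hochschild dimension} of an algebra $A$ is its projective dimension as an $A$-bimodule. The algebra $A$ is \emph{quasi-free} if this dimension is at most one.
\end{defn}

Equivalently, $A$ is quasi-free if every unital homomorphism $A\to R/N$, where $N$ is an ideal of an algebra $R$ with $N^2=0$, lifts to a unital homomorphism $A\to R$; see \cite[Section 3]{CQ} or \cite[Section 9.3]{Weibel}. The next two facts are standard, and we include their short proofs.

\begin{prop}\label{quasifree}
The algebra $L_\K(m,n)$ is quasi-free.
\end{prop}
\begin{proof}
Given $L_\K(m,n)\to R/N$ with $N^2=0$, lift the images of $X$ and $Y$ to matrices $X'$ and $Y'$ over $R$. Both $X'Y'$ and $Y'X'$ are congruent to identity matrices modulo $N$, so they are invertible. Thus $X'$ has the right inverse $Y''=Y'(X'Y')^{-1}$ and the left inverse $(Y'X')^{-1}Y'$, and these must coincide. The pair $(X',Y'')$ satisfies \eqref{relations} and defines the required lift.
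\end{proof}

\begin{lem}\label{gldim}
Let $A$ have Hochschild dimension at most $d$, and let $D$ be a division algebra. Then every $(A,D)$-bimodule has projective dimension at most $d$. In particular, if $A$ is quasi-free, then sub-bimodules of projective $(A,D)$-bimodules are projective.
\end{lem}
\begin{proof}
Let $P_\bullet\to A$ be a projective bimodule resolution of length at most $d$, and let $M$ be an $(A,D)$-bimodule. The resolution splits as a complex of right $A$-modules, so $P_\bullet\otimes_AM$ resolves $M$. Each of its terms is a summand of a direct sum of copies of $A\otimes M$. This $(A,D)$-bimodule is free, because $M$ is free over $D$.
\end{proof}

By an \emph{Ore domain} we mean a domain $B$ satisfying the Ore condition on both sides. Let $D$ be its quotient division algebra. For a left $B$-module $M$, the kernel of $M\to D\otimes_BM$ consists of the elements killed by some nonzero element of $B$, and similarly for right modules \cite[Section 2.1]{MR}.

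We give $D\otimes D$ the bimodule structure $a(x\otimes y)b=ax\otimes yb$. A \emph{double derivation} of $D$ is a linear map $\delta\colon D\to D\otimes D$ with $\delta(ab)=a\delta(b)+\delta(a)b$. It is \emph{inner} if there is a $z\in D\otimes D$ with $\delta(a)=az-za$ for all $a$. Every derivation $\delta\colon B\to D\otimes D$ extends uniquely to $D$. Indeed, $b\mapsto(b,\delta(b))$ is a homomorphism into the trivial square-zero extension $D\oplus(D\otimes D)$, and it sends nonzero elements to units. By uniqueness, a double derivation is inner if and only if its restriction to $B$ is inner.

\begin{thm}\label{outer}
Let $B$ be a finitely generated, infinite-dimensional Ore domain which embeds into a quasi-free algebra $A$. Then the quotient division algebra $D$ of $B$ has a double derivation which is not inner.
\end{thm}
\begin{proof}
Regard $B$ as a unital subalgebra of $eAe$, where $e$ is the image of $1_B$. Let $v_1,\dots,v_s$ generate $B$. Consider the projective $(A,D)$-bimodule $P=Ae\otimes D$ and the map
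\[
\xi\colon B\longrightarrow eP,\qquad \xi(b)=b\otimes1-e\otimes b .
\]
Since $\xi$ is a derivation, the sub-bimodule $J$ of $P$ generated by $\xi(B)$ is generated by $\xi(v_1),\dots,\xi(v_s)$. Hence the bimodule maps
\[
\mu_i\colon P\longrightarrow J,\qquad \mu_i(a\otimes d)=a\xi(v_i)d=av_i\otimes d-a\otimes v_id,
\]
together give a surjection $P^s\to J$. By Lemma \ref{gldim}, $J$ is projective, so this surjection has a section $(f_1,\dots,f_s)$. The maps $\delta_i=f_i\xi$ are derivations from $B$ to $eP=eAe\otimes D$, and $\xi=\sum_i\mu_i\delta_i$.

Now put $E=D\otimes_BeAe$, which is a $(D,eAe)$-bimodule, and let $\bar e$ be the image of $e$ in $E$. The $\delta_i$ induce derivations $\bar\delta_i\colon B\to E\otimes D$. The formula $\bar\mu_i(x\otimes d)=xv_i\otimes d-x\otimes v_id$ defines $D$-bimodule endomorphisms of $E\otimes D$. With $z_0=\bar e\otimes1$ we have
\begin{equation}\label{split}
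bz_0-z_0b=\sum_i\bar\mu_i\bar\delta_i(b)\qquad(b\in B).
\end{equation}

Suppose that every derivation $B\to D\otimes D$ is inner. As $E$ is free over $D$, the bimodule $E\otimes D$ is a direct sum of copies of $D\otimes D$. As $B$ is finitely generated, each $\bar\delta_i$ takes its values in finitely many of these copies. So there are $z_i\in E\otimes D$ with $\bar\delta_i(b)=bz_i-z_ib$ for all $b\in B$. By \eqref{split}, the element $z=z_0-\sum_i\bar\mu_i(z_i)$ satisfies $bz=zb$ for all $b\in B$.

We claim that $z=0$. Otherwise write $z=\sum_jy_j\otimes d_j$, with the $y_j$ linearly independent over $\K$ and the $d_j$ nonzero. Let $Z$ be the span of the $d_j$. From $zb=bz\in E\otimes Z$ we get $d_1B\subseteq Z$. This is impossible, since $B$ is infinite-dimensional.

The natural map $E\otimes D\to E\otimes_BD$ kills the image of each $\bar\mu_i$, and so it kills $z_0$. Hence $\bar eb=0$ for some nonzero $b\in B$. But $\bar eb=b\bar e$ and $E$ is a left vector space over $D$, so $\bar e=0$. This means that $c=ce=0$ in $A$ for some nonzero $c\in B$, a contradiction. Thus some derivation $B\to D\otimes D$ is not inner, and we extend it to $D$.
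\end{proof}

\section{The growth of domains in Leavitt algebras}

In this section we prove the main result (Theorem \ref{main}). We first show that a division algebra with large subspaces of bounded boundary embeds into a matrix algebra over $\K(t)$ (Proposition \ref{bounded}). We then construct such subspaces from a non-inner double derivation (Proposition \ref{cut}).

We first recall some terminology; see \cite{KL,Elek}. For subspaces $X,Y$ of an algebra, $XY$ denotes the span of all products $xy$.

\begin{defn}
Let $B$ be an algebra generated by a finite-dimensional subspace $V$ containing $1$.

(1) $B$ has \emph{at most linear growth} if $\dim V^n=O(n)$. It has \emph{exponential growth} if $\lim_n(\dim V^n)^{1/n}>1$, and \emph{subexponential growth} otherwise.

(2) $B$ is \emph{amenable} if for every $\varepsilon>0$ there is a nonzero finite-dimensional subspace $W\subseteq B$ with $\dim VW\le(1+\varepsilon)\dim W$.

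(3) $B$ is \emph{residually finite-dimensional} if its ideals of finite codimension have zero intersection.
\end{defn}

These notions do not depend on $V$. Subexponential growth implies amenability, as one sees by taking $W=V^n$ for suitable $n$. A domain which is not Ore contains a free algebra on two generators \cite[Chapter 4]{KL}. Consequently, \emph{a finitely generated domain of subexponential growth is an amenable Ore domain}.

From here until Theorem \ref{main}, $B$ is an infinite-dimensional Ore domain, generated by a finite-dimensional subspace $V\ni1$, and $D$ is its quotient division algebra. Note that $\dim V^q\ge q$ for all $q$. A \emph{space} will mean a finite-dimensional $\K$-subspace of $D$. The \emph{boundary} of a space $W$ is the integer
\[
\partial W=\dim VW-\dim W .
\]
Clearly $\partial(Wd)=\partial W$ for $0\ne d\in D$. If $W\neq0$, then $\partial W\ge1$, since otherwise $BW\subseteq W$. Finally, from $V(W+W')=VW+VW'$ and $V(W\cap W')\subseteq VW\cap VW'$ we obtain
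\begin{equation}\label{submodular}
\partial(W+W')+\partial(W\cap W')\le\partial W+\partial W' .
\end{equation}

\begin{lem}\label{interior}
For every space $P\subseteq B$ there is a positive integer $N$ with the following property. If $W$ is a space with $\dim W>N\,\partial W$, then $P\subseteq Wd$ for some nonzero $d\in D$.
\end{lem}
\begin{proof}
For $v\in V$ and $p\in B$ we have
\[
\dim\,(vpW+W)/W\le\dim\,(pW+W)/W+\partial W .
\]
So if $p$ is a product of $n$ elements of $V$, then $\{w\in W\mid pw\in W\}$ has codimension at most $n\,\partial W$ in $W$. Choose $n\geq 1$ with $P\subseteq V^n$. The space $V^n$ has a basis consisting of such products. Put $N=n\dim V^n$. If $\dim W>N\,\partial W$, then $V^nw\subseteq W$ for some nonzero $w\in W$, and we take $d=w^{-1}$.
\end{proof}

The use of \eqref{submodular} in the next proof follows Hamidoune's isoperimetric method \cite{Hamidoune}, which was adapted to field extensions in \cite{BSZ}. For related estimates in division algebras, see \cite{Zhang,Bell}.

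\begin{prop}\label{bounded}
Suppose that there are spaces of arbitrarily large dimension whose boundaries are bounded by a fixed constant. Then $D$ embeds unitally into $\M_r(\K(t))$ for some $r$.
\end{prop}
\begin{proof}
Let $\kappa\ge1$ be the least such constant. By minimality, there is a $q\geq1$ such that $\partial W\ge\kappa$ whenever $\dim W\ge q$. Call a space $W$ \emph{optimal} if $\dim W\ge q$ and $\partial W=\kappa$. There are optimal spaces of arbitrarily large dimension. By \eqref{submodular}, if $W$ and $W'$ are optimal and $\dim(W\cap W')\ge q$, then $W+W'$ is optimal.

Let $0\neq t\in B$. By Lemma \ref{interior}, some optimal space $W$ contains $V^q+V^qt$. Then $W\cap Wt\supseteq V^qt$ has dimension at least $q$. Put
\[
W_j=W+Wt+\dots+Wt^j,\qquad Y=\bigcup_jW_j=W\K[t].
\]
Since $W_j\cap Wt^{j+1}\supseteq(W\cap Wt)t^j$, induction shows that every $W_j$ is optimal. Therefore the right $\K[t]$-module $VY/Y$ has dimension at most $\kappa$ over $\K$.

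If $t$ is algebraic over $\K$, then $\K[t]$ is a field and $Y=W_j$ for large $j$. In that case $VY/Y$ is a vector space over $\K[t]$ whose dimension over $\K$ is exactly $\kappa\geq1$. Hence $t$ has degree at most $\kappa$. A finitely generated algebra which is algebraic of bounded degree is finite-dimensional \cite[Section 6.4]{Herstein}. So we may choose $t\in B$ transcendental.

For such a $t$, the finite-dimensional module $VY/Y$ is killed by a nonzero polynomial in $t$. Thus $VW$ lies in $H=W\K(t)$, which is a nonzero right $\K(t)$-subspace of $D$ of finite dimension $r$. It follows that $BH\subseteq H$. Every nonzero element of $B$ acts injectively on $H$, hence bijectively, and so $DH\subseteq H$. Left multiplication on $H$ embeds $D$ into $\M_r(\K(t))$.
\end{proof}

We turn to double derivations. The next two lemmas show that the values of a non-inner double derivation cannot be confined in the way that the values of an inner one are.

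\begin{lem}\label{generic}
For any spaces $X$ and $Y$, there is a nonzero $b\in B$ with $Yb\cap X=0$.
\end{lem}
\begin{proof}
We may assume that $Y\ne0$. If $\K$ is finite, choose $b$ outside the finite set $\{y^{-1}x\mid x\in X,\ 0\neq y\in Y\}$.

Let $\K$ be infinite. Choose $b\in B$ so that the map $\rho_b\colon Y\to D/X$, $y\mapsto yb+X$, has the largest possible rank $r$. It suffices to show that $\rho_b$ is injective. Suppose that $0\ne y_0\in\ker\rho_b$, and pick $y_1,\dots,y_r\in Y$ with linearly independent images. As $y_0B$ is infinite-dimensional, there is a $b'\in B$ with $y_0b'\notin X+Yb$. The elements
\[
y_0b',\quad y_1(b+\lambda b'),\ \dots,\ y_r(b+\lambda b')
\]
are linearly independent modulo $X$ for $\lambda=0$, and hence for some nonzero $\lambda\in\K$. Since $\rho_{b+\lambda b'}(y_0)=\lambda y_0b'+X$, the map $\rho_{b+\lambda b'}$ has rank greater than $r$, a contradiction.
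\end{proof}

\begin{lem}\label{escape}
Let $\delta$ be a double derivation of $D$, and let $X$ be a space. If $\delta(b)\in D\otimes(X+Xb)$ for all $b\in B$, then $\delta$ is inner.
\end{lem}
\begin{proof}
By Lemma \ref{generic}, there is a nonzero $a\in B$ with $Xa\cap X=0$. Write $\delta(a)=\alpha+\beta a$ with $\alpha,\beta\in D\otimes X$, and put $z=a^{-1}\alpha\in D\otimes X$. Subtracting from $\delta$ the inner derivation $b\mapsto bz-zb$ preserves the hypothesis, and replaces $\delta(a)$ by $(\beta+z)a$. So we may assume that $\delta(a)\in D\otimes Xa$. We show that $\delta$ then vanishes on $B$.

Put $Y=X+Xa$. We first claim that
\begin{equation}\label{claim}
\delta(b)\in D\otimes X\quad\text{whenever } 0\ne b\in B\text{ and }Yb\cap X=0 .
\end{equation}
Indeed, $a\delta(b)=\delta(ab)-\delta(a)b$ lies in $D\otimes(X+Xab)$, and therefore so does $\delta(b)$. Also $\delta(b)\in D\otimes(X+Xb)$. The sum $X+Xb+Xab$ is direct, and \eqref{claim} follows.

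Now let $0\ne c\in B$, and choose a space $Z$ with $\delta(c)\in D\otimes Z$. By Lemma \ref{generic}, there is a nonzero $b\in B$ with $(Y+Yc+Z)b\cap X=0$. Then \eqref{claim} applies to both $b$ and $cb$, so
\[
\delta(c)b=\delta(cb)-c\delta(b)\in(D\otimes Zb)\cap(D\otimes X)=0 .
\]
Hence $\delta(c)=0$.
\end{proof}

Suppose now that $\delta$ is a non-inner double derivation of $D$, and fix a space $U$ with $\delta(V)\subseteq U\otimes U$. For a linear functional $\phi\colon D\to\K$, define the linear map
\[
T_\phi=(\mathrm{id}\otimes\phi)\circ\delta\colon D\longrightarrow D .
\]
Applying $\mathrm{id}\otimes\phi$ to the identity $\delta(vx)=v\delta(x)+\delta(v)x$ gives, for all $v\in V$ and $x\in D$,
\begin{gather}
T_\phi(vx)-vT_\phi(x)\in U,\label{almost}\\
T_\phi(vx)=vT_\phi(x)\quad\text{if }\phi(Ux)=0 .\label{exact}
\end{gather}
So $T_\phi$ commutes with the generators up to an error whose rank is bounded independently of $\phi$. The next lemma provides maps of this kind with large kernel and large image.

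\begin{lem}\label{operator}
For every $q\ge1$, there are a nonzero $b\in B$, an integer $l\geq 1$ and a linear functional $\psi$ on $UV^l$ such that every extension $\phi$ of $\psi$ to $D$ satisfies
\begin{equation}\label{twoends}
T_\phi(b)\ne0,\qquad T_\phi(x)=0,\qquad T_\phi(xb)=xT_\phi(b)\qquad(x\in V^q).
\end{equation}
\end{lem}
\begin{proof}
Put $X=UV^q$. By Lemma \ref{escape}, there is a $b\in B$ with $\delta(b)\notin D\otimes(X+Xb)$; necessarily $b\neq0$. Choose $j$ with $b\in V^j$ and put $l=q+j$. Then $X+Xb\subseteq UV^l$, and the Leibniz rule gives $\delta(b)\in D\otimes UV^l$. So there is a functional $\psi$ on $UV^l$ which vanishes on $X+Xb$ and satisfies $(\mathrm{id}\otimes\psi)\delta(b)\ne0$.

Let $\phi$ extend $\psi$, so that $T_\phi(b)\neq0$. For $y\in\{1,b\}$ we have $\phi(UV^qy)=0$. By \eqref{exact} and induction on $i\le q$, it follows that $T_\phi(xy)=xT_\phi(y)$ for all $x\in V^i$. Since $T_\phi(1)=0$, this proves \eqref{twoends}.
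\end{proof}

\begin{prop}\label{cut}
Suppose that $D$ has a non-inner double derivation, and that $B$ is amenable or residually finite-dimensional. Then there is a constant $C$ such that, for every $q\geq1$, some space $W$ has $\dim W\ge q$ and $\partial W\le C$.
\end{prop}
\begin{proof}
With $\delta$ and $U$ as above, put $c=(1+\dim V)\dim U$. We show that $C=2c$ works. Fix $q$, and take $b$, $l$ and $\psi$ from Lemma \ref{operator}.

\emph{Case 1: $B$ is amenable.} Let $\phi$ be any extension of $\psi$, and write $T=T_\phi$. For a space $W$, put $W'=W\cap\ker T$ and $W''=T(W)$. Then $\dim W'+\dim W''=\dim W$, and we claim that
\begin{equation}\label{cutting}
\partial W'+\partial W''\le\partial W+c .
\end{equation}
The elements $x\in W'$ with $\phi(Ux)=0$ form a subspace $W'_0$ of codimension at most $\dim U$ in $W'$. By \eqref{exact}, $VW'_0\subseteq VW\cap\ker T$. Therefore
\[
\dim VW'\le\dim(VW\cap\ker T)+\dim V\cdot\dim U .
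\]
By \eqref{almost}, $VW''\subseteq T(VW)+U$, so
\[
\dim VW''\le\dim T(VW)+\dim U .
\]
Adding these gives $\dim VW'+\dim VW''\le\dim VW+c$, which is \eqref{cutting}.

Let $N$ be the integer given by Lemma \ref{interior} for $P=V^q+V^qb$. Call a space $W$ \emph{admissible} if
\[
\dim W\ge q\qquad\text{and}\qquad\partial W\le c+\frac{\dim W}{2N}.
\]
By amenability, there is a nonzero space $W$ with $\partial W\le\dim W/(2Nq)$. It is admissible, because $\partial W\geq1$ forces $\dim W\ge q$. So we may choose an admissible space $W$ of least dimension.

Suppose that $\dim W>N\,\partial W$. After replacing $W$ by a suitable $Wd$, we have $V^q+V^qb\subseteq W$. By \eqref{twoends}, $W'\supseteq V^q$ and $W''\supseteq V^qT(b)$. So both $W'$ and $W''$ have dimension at least $q$, and hence both have dimension less than $\dim W$. By \eqref{cutting},
\[
\partial W'+\partial W''\le\Big(c+\frac{\dim W'}{2N}\Big)+\Big(c+\frac{\dim W''}{2N}\Big).
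\]
Thus one of $W'$ and $W''$ is admissible, contrary to the choice of $W$.

Therefore $\dim W\le N\,\partial W$. Admissibility now gives $\partial W\le c+\frac12\partial W$, that is, $\partial W\le2c$.

\emph{Case 2: $B$ is residually finite-dimensional.} Choose a nonzero $a\in B$ with $aU\subseteq B$, and an ideal $I$ of finite codimension in $B$ with $I\cap aUV^l=0$. Then $\psi$ has an extension $\phi$ which vanishes on $a^{-1}I$, and hence on $UI$. Write $T=T_\phi$. By \eqref{exact}, the restriction of $T$ to $I$ is left $B$-linear.

Pick $0\ne y_0\in I$ and put $d=y_0^{-1}T(y_0)$. For $y\in I$, the Ore condition gives $p,p'\in B$ with $p\ne0$ and $py=p'y_0$. Then $pT(y)=p'y_0d=pyd$, so $T(y)=yd$. Thus the linear map $x\mapsto T(x)-xd$ vanishes on $I$, and
\[
W=\{T(x)-xd\mid x\in B\}
\]
is finite-dimensional. By \eqref{almost}, $VW\subseteq W+U$, so $\partial W\le\dim U\le 2c$. By \eqref{twoends}, $W$ contains both $V^qd$ and $V^q(T(b)-bd)$. Since $T(b)\ne0$, one of the elements $d$ and $T(b)-bd$ is nonzero. Hence $\dim W\ge q$.
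\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $\K$ be any field, and let $A$ be a quasi-free $\K$-algebra, for instance $A=L_\K(m,n)$. Let $B$ be a finitely generated Ore domain which is amenable or residually finite-dimensional. If $B$ embeds into $A$, then the quotient division algebra of $B$ embeds unitally into $\M_r(\K(t))$ for some $r$. In particular, $B$ has at most linear growth.
\end{thm}
\begin{proof}
If $B$ is finite-dimensional, it is a division algebra and we use its regular representation. Otherwise, apply Theorem \ref{outer}, Proposition \ref{cut} and Proposition \ref{bounded} in turn.

For the last assertion, let $V$ be any finite-dimensional subspace of $\M_r(\K(t))$. There are a nonzero $f\in\K[t]$ and an integer $d$ such that all entries of all matrices in $fV$ are polynomials of degree at most $d$. Then $\dim V^n\le r^2(dn+1)$.
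\end{proof}

\begin{cor}\label{gap}
Let $B$ be a finitely generated domain which embeds into a quasi-free algebra.

$(1)$ Either $B$ has at most linear growth, or $B$ has exponential growth.

$(2)$ If $B$ is residually finite-dimensional, then either $B$ has at most linear growth, or $B$ contains a free algebra on two generators.
\end{cor}
\begin{proof}
If $B$ has subexponential growth, it is an amenable Ore domain. If $B$ contains no free algebra on two generators, it is an Ore domain. In both cases Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{examples}
Let $\K$ be any field. None of the following algebras embeds into a Leavitt algebra $L_\K(m,n)$, or into the Leavitt path algebra of a countable graph:

$(1)$ the Weyl algebra $\mathbb A_\K$;

$(2)$ the algebra $\K\langle x,y\rangle/\langle xy-\lambda yx\rangle$ with $0\ne\lambda\in\K$, and in particular $\K[x,y]$;

$(3)$ the enveloping algebra of a Lie algebra of finite dimension at least two;

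$(4)$ a group algebra $\K G$ without zero divisors, where $G$ is finitely generated, amenable and not virtually cyclic.
\end{cor}
\begin{proof}
By \cite[Theorem 4.1]{BS1}, it is enough to consider the algebras $L_\K(m,n)$. The algebras in (1)--(3) are domains whose growth is polynomial of degree at least two, so Corollary \ref{gap} applies.

In (4), the spans of F\o lner sets show that $\K G$ is amenable. For nonzero $a,b\in\K G$, a suitable such span $W$ has $\dim(aW+bW)<2\dim W$, and so $aW\cap bW\neq0$. This gives the Ore condition on one side, and $g\mapsto g^{-1}$ gives it on the other. Groups of at most linear growth are virtually cyclic \cite{WD}, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
In characteristic zero, Corollary \ref{examples}(1) for $L_\K(m,n)$ is \cite[Theorem 3.7]{BHN}. The case $m=1$ is deduced there from the fact that $\mathbb A_\K$ has no unital homomorphism to a Steinberg algebra. That route is closed in characteristic $p>0$. There $\mathbb A_\K$ is free of rank $p^2$ over its centre $\K[x^p,y^p]$, so it embeds unitally into the Steinberg algebra $\M_{p^2}(\K[\mathbb Z^2])$.
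\end{rem}

We have not been able to remove the extra hypothesis on $B$ from Theorem \ref{main}. A positive answer to the following question would extend Corollary \ref{gap}(2) to all finitely generated domains in $L_\K(1,2)$.

\begin{quess}
Does every finitely generated Ore domain in $L_\K(1,2)$ have at most linear growth?
\end{quess}

\section{An embedding criterion for $L_\K(1,2)$}

In this section we pass from domains to semiprime Goldie algebras, a class which contains all semiprime Noetherian algebras, and we prove a converse to Theorem \ref{main}. We write $\GK$ for the Gelfand--Kirillov dimension, and Goldie means left and right Goldie.

We shall use the theorem of Small, Stafford and Warfield \cite{SSW}: a finitely generated semiprime algebra of Gelfand--Kirillov dimension one is a finite module over its centre. We also need the following form of the Faith--Utumi theorem (see \cite[Section 3.2]{MR}).

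\begin{lem}\label{faith}
Let $B$ be a semiprime Goldie algebra with quotient ring $Q$. Each simple factor of $Q$ contains a primitive idempotent $f$ such that every element of the division algebra $fQf$ has the form $c'c^{-1}$ with $c,c'\in B\cap fQf$.
\end{lem}
\begin{proof}
Let $M$ be a minimal right ideal of $Q$ in the given factor. A nonzero right ideal $J$ of $B$ contained in $M$ has $J^2\ne0$. By Schur's lemma, $J$ therefore contains an element which acts bijectively on $M$ by left multiplication.

Let $u$ be such an element of $J=M\cap B\ne0$, and choose $f\in M$ with $uf=u$. Cancelling $u$ gives $fx=x$ for all $x\in M$. So $f$ is an idempotent, $M=fQ$ and $u\in fQf$.

Given $d\in fQf$, consider $J=\{x\in M\cap B\mid dx\in B\}$. This right ideal is nonzero, since it contains $us$ for any regular $s\in B$ with $dus\in B$. Let $y\in J$ act bijectively on $M$. Then $c=yu$ is a nonzero element of $J\cap fQf$, and we take $c'=dc$.
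\end{proof}

\begin{thm}\label{criterion}
Let $\K$ be any field. Let $B$ be a finitely generated $\K$-algebra which is either commutative, or semiprime Goldie of subexponential growth. Then the following are equivalent:

$(1)$ $B$ embeds unitally into $L_\K(1,2)$;

$(2)$ $B$ embeds into some quasi-free algebra;

$(3)$ $\GK B\le1$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). This is Proposition \ref{quasifree}.

(2)$\Rightarrow$(3). If $B$ is commutative and $\GK B>1$, then $B$ contains $\K[x,y]$ by Noether normalization. This contradicts Corollary \ref{gap}.

Let $B$ be semiprime Goldie of subexponential growth. Take a simple factor of its quotient ring $Q$ and an idempotent $f$ as in Lemma \ref{faith}. The factor is a matrix algebra over $D=fQf$. Let $S$ be a finite subset of $D$, and write its elements as quotients of finitely many elements of $B\cap D$. Let $C$ be the subalgebra that these generate, without adjoining an identity. Then $B_0=C+\K f$ is a finitely generated domain with identity $f$.

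The domain $B_0$ embeds into $B$. This is clear if $f\in C$. Otherwise $c+\lambda f\mapsto c+\lambda1_B$ is a homomorphism, and it is injective because right multiplication by $f$ undoes it. So $B_0$ has subexponential growth and embeds into a quasi-free algebra. By Theorem \ref{main}, its quotient division algebra, which contains $S$, embeds into a matrix algebra over $\K(t)$.

Take for $S$ the matrix entries of a finite generating set of $B$, and do this in each simple factor of $Q$. We conclude that $B$ embeds into a matrix algebra over $\K(t)$. As in the proof of Theorem \ref{main}, this gives $\GK B\le1$.

(3)$\Rightarrow$(1). We first embed $B$ unitally into a matrix algebra over $\K[z]$. This is clear if $B$ is finite-dimensional. Otherwise $\GK B=1$, and $B$ is a finite module over its centre, either trivially or by \cite{SSW}. The centre is finitely generated by the Artin--Tate lemma. By Noether normalization, $B$ is then a finite module over a central polynomial subalgebra $\K[z]$.

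Write $B=F\oplus T$ as a $\K[z]$-module, where $F$ is free of rank $r$ and $T$ is the torsion submodule, which is an ideal. Choose a nonzero $g\in\K[z]$ with $gT=0$. Then $gB=gF$ is an ideal of finite codimension $s$, and $gB\cap T=0$. The actions of $B$ on $B/T$ and $B/gB$ give a unital embedding
\[
B\hookrightarrow\M_r(\K[z])\times\M_s(\K)\subseteq\M_{r+s}(\K[z]).
\]

Finally, the powers of $x_1$ are nonzero and have distinct degrees in the $\mathbb Z$-grading of $L_\K(1,2)$, so $z\mapsto x_1$ embeds $\K[z]$ unitally into $L_\K(1,2)$. Moreover $\M_j(L_\K(1,2))\cong L_\K(1,2)$ for all $j\geq1$, since all nonzero free modules of finite rank over $L_\K(1,2)$ are isomorphic.
\end{proof}

\begin{rem}
Neither the growth condition nor the Goldie condition can be dropped. The elements $x_1,x_2$ generate a free algebra, and Leavitt path algebras of finite graphs have arbitrarily large finite Gelfand--Kirillov dimension \cite{AAJZ}. The latter algebras are semiprime \cite{AAS} and embed into $L_\K(1,2)$ \cite{BS1}, which shows the need for the Goldie condition. The free algebra shows that exponential growth does occur in Corollary \ref{gap}, and $L_\K(1,2)$ itself shows that the implication (1)$\Rightarrow$(3) fails for general finitely generated algebras.
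\end{rem}

\section{Tensor products}

The algebra $L_\K(1,2)\otimes L_\K(1,2)$ contains the polynomial algebra on $x_1\otimes1$ and $1\otimes x_1$. By Corollary \ref{examples}, it therefore does not embed into $L_\K(1,2)$. In this last section we give a second, direct proof of this fact, which applies to all tensor powers. It uses Resco's method \cite{Resco1,Resco2} of extending scalars to the fraction field of a commutative subalgebra.

\begin{prop}\label{koszul}
If $S=\K[t_1,\dots,t_p]$ embeds into an algebra $A$, then $A$ has Hochschild dimension at least $p$.
\end{prop}
\begin{proof}
Let $a_i$ be the image of $t_i$. The unital homomorphism $S\to A$ with $t_i\mapsto a_i$ is also injective, since multiplying it by the image of $1_S$ recovers the given embedding. So we may assume that the embedding is unital. Let $F$ be the fraction field of $S$, and put $R=A\otimes F$ and $\eta_i=a_i\otimes1-1\otimes t_i\in R$.

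Apply $A\otimes_S-\otimes_SF$ to the Koszul resolution of $S$ by free $S$-bimodules. The result is a complex of free left $R$-modules of length $p$, with homology $\operatorname{Tor}^S_*(A,F)$. Since $F$ is flat over $S$, this complex is a resolution of $M=A\otimes_SF$. Its leftmost map is $R\to R^p$, $x\mapsto(\pm x\eta_1,\dots,\pm x\eta_p)$. Hence
\[
\operatorname{Ext}^p_R(M,R)\cong R\Big/\sum_i\eta_iR\cong F\otimes_SA .
\]
By flatness again, the right-hand side contains $F\otimes_SS\ne0$. So $M$ has projective dimension $p$, and Lemma \ref{gldim} gives the result.
\end{proof}

\begin{thm}\label{tensor}
Let $\K$ be any field, and let $p,q\geq1$. Then $L_\K(1,2)^{\otimes p}$ embeds into $L_\K(1,2)^{\otimes q}$ if and only if $p\le q$.
\end{thm}
\begin{proof}
If $p\le q$, use the first $p$ tensor factors. Conversely, tensoring together $q$ projective bimodule resolutions of length one shows that $L_\K(1,2)^{\otimes q}$ has Hochschild dimension at most $q$. On the other hand, $L_\K(1,2)^{\otimes p}$ contains $\K[x_1]^{\otimes p}\cong\K[t_1,\dots,t_p]$. Now apply Proposition \ref{koszul}.
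\end{proof}

As noted in \cite[Question 2.8]{BHN}, $L_\K(1,2)\otimes L_\K(1,2)$ is the Kumjian--Pask algebra of a $2$-graph with one vertex. So the embedding theorem of Brownlowe and S\o rensen does not extend to graphs of higher rank, over any field. For a tensor product of two Leavitt path algebras we can say exactly when an embedding exists.

\begin{cor}
Let $E$ and $F$ be finite graphs. Then $L_\K(E)\otimes L_\K(F)$ embeds into $L_\K(1,2)$ if and only if at least one of $E$ and $F$ is acyclic.
\end{cor}
\begin{proof}
A cycle and its base vertex generate a polynomial algebra in one variable, since the powers of the cycle are nonzero and have distinct degrees. So if both graphs have cycles, then $\K[x,y]$ embeds into $L_\K(E)\otimes L_\K(F)$, and Corollary \ref{examples} applies.

If, say, $E$ is acyclic, then $L_\K(E)$ is finite-dimensional and embeds into some $\M_r(\K)$. By \cite[Theorem 4.1]{BS1}, the tensor product then embeds into $\M_r(L_\K(1,2))\cong L_\K(1,2)$.
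\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara, M. Siles Molina, Leavitt Path Algebras, Lecture Notes in Mathematics {\bf 2191}, Springer, 2017.

\bibitem{AAJZ} A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, {\it Leavitt path algebras of finite Gelfand--Kirillov dimension}, J. Algebra Appl. {\bf 11} (2012), 1250225.

\bibitem{AC} P. Ara, G. Corti\~nas, {\it Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. {\bf 141} (2013), 2629--2639.

\bibitem{BSZ} C. Bachoc, O. Serra, G. Z\'emor, {\it Revisiting Kneser's theorem for field extensions}, Combinatorica {\bf 38} (2018), 759--777.

\bibitem{Bell} J. P. Bell, {\it Transcendence degree of division algebras}, arXiv:1002.4915.

\bibitem{BHN} B. Bilich, R. Hazrat, T. G. Nam, {\it Embedding $\K$-algebras into Leavitt algebra $L_\K(1,2)$}, arXiv:2512.09241.

\bibitem{BS1} N. Brownlowe, A. P. W. S\o rensen, {\it Leavitt $R$-algebras over countable graphs embed into $L_{2,R}$}, J. Algebra {\bf 454} (2016), 334--356.

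\bibitem{BS2} N. Brownlowe, A. P. W. S\o rensen, {\it $L_{2,\mathbb Z}\otimes L_{2,\mathbb Z}$ does not embed in $L_{2,\mathbb Z}$}, J. Algebra {\bf 456} (2016), 1--22.

\bibitem{CQ} J. Cuntz, D. Quillen, {\it Algebra extensions and nonsingularity}, J. Amer. Math. Soc. {\bf 8} (1995), 251--289.

\bibitem{DAdderio} M. D'Adderio, {\it On isoperimetric profiles of algebras}, J. Algebra {\bf 322} (2009), 177--209.

\bibitem{Elek} G. Elek, {\it The amenability of affine algebras}, J. Algebra {\bf 264} (2003), 469--478.

\bibitem{ES} G. Elek, A. Y. Samet-Vaillant, {\it The ends of algebras}, arXiv:math/0504227.

\bibitem{Hamidoune} Y. O. Hamidoune, {\it An isoperimetric method in additive theory}, J. Algebra {\bf 179} (1996), 622--630.

\bibitem{Herstein} I. N. Herstein, Noncommutative Rings, Carus Mathematical Monographs {\bf 15}, Mathematical Association of America, 1968.

\bibitem{KL} G. R. Krause, T. H. Lenagan, Growth of Algebras and Gelfand--Kirillov Dimension, revised edition, Graduate Studies in Mathematics {\bf 22}, Amer. Math. Soc., 2000.

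\bibitem{leavitt} W. G. Leavitt, {\it The module type of a ring}, Trans. Amer. Math. Soc. {\bf 103} (1962), 113--130.

\bibitem{MR} J. C. McConnell, J. C. Robson, Noncommutative Noetherian Rings, revised edition, Graduate Studies in Mathematics {\bf 30}, Amer. Math. Soc., 2001.

\bibitem{Resco1} R. Resco, {\it Transcendental division algebras and simple Noetherian rings}, Israel J. Math. {\bf 32} (1979), 236--256.

\bibitem{Resco2} R. Resco, {\it A dimension theorem for division rings}, Israel J. Math. {\bf 35} (1980), 215--221.

\bibitem{SSW} L. W. Small, J. T. Stafford, R. B. Warfield, Jr., {\it Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. {\bf 97} (1985), 407--414.

\bibitem{Weibel} C. A. Weibel, An Introduction to Homological Algebra, Cambridge University Press, 1994.

\bibitem{WD} A. J. Wilkie, L. van den Dries, {\it An effective bound for groups of linear growth}, Arch. Math. {\bf 42} (1984), 391--396.

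\bibitem{YZ} A. Yekutieli, J. J. Zhang, {\it Homological transcendence degree}, Proc. London Math. Soc. (3) {\bf 93} (2006), 105--137.

\bibitem{Zhang} J. J. Zhang, {\it On lower transcendence degree}, Adv. Math. {\bf 139} (1998), 157--193.

\end{thebibliography}
\end{document}
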